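\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\Leb}{{\mathrm{Leb}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Generic Spectra Over Boshernitzan Subshifts]{An Elementary Proof of Generic Uniformity and Zero-Measure Spectrum Over Boshernitzan Subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Damanik and Lenz showed that, over a subshift satisfying the Boshernitzan condition, a generic continuous sampling function yields Schr\"odinger operators without non-uniformly hyperbolic energies, whose spectrum has zero Lebesgue measure if the subshift is aperiodic. We give a short proof that needs neither the Avalanche Principle, nor Kotani theory, nor any earlier result on locally constant sampling functions. It establishes the zero-measure statement for every aperiodic minimal subshift of zero entropy.
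\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a homeomorphism of a compact metric space $\Omega$. By a \emph{cocycle} we mean a continuous map $A : \Omega \to \SL(2,\R)$. Its iterates are determined by $A_0 = \mathrm{Id}$ and $A_{n+1}(\omega) = A(T^n\omega) A_n(\omega)$, $n \in \Z$. We use the Euclidean operator norm, so that $\|B^{-1}\| = \|B\| \ge 1$ for $B \in \SL(2,\R)$, and for $n \ge 1$ we put
$$
m_n = \min_{\omega \in \Omega} \log \|A_n(\omega)\|, \qquad M_n = \max_{\omega \in \Omega} \log \|A_n(\omega)\|.
$$
The cocycle is \emph{uniformly hyperbolic} if $\liminf m_n/n > 0$, and it is \emph{uniform} if $m_n/n$ and $M_n/n$ converge to the same limit. Given an ergodic measure $\mu$, Kingman's theorem \cite{K68} says that $\frac1n \log\|A_n\|$ converges $\mu$-almost everywhere to the \emph{Lyapunov exponent}
\begin{equation}\label{e.L}
L(A) = \inf_{n \ge 1} \frac1n \int \log \|A_n\| \, d\mu .
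\end{equation}

Our starting point is that uniformity can be detected by comparing the scales $n$ and $2n$. Define
$$
\delta_n(A) = \frac{2M_n - m_{2n} + \log 2}{n}.
$$

\begin{theorem}\label{t.criterion}
{\rm (a)} A cocycle $A$ is uniform if and only if $\inf_n \delta_n(A) = 0$.

{\rm (b)} For any interval $I \subseteq \R$, those $A \in C(I \times \Omega, \SL(2,\R))$ for which all $A(E,\cdot)$, $E \in I$, are uniform form a $G_\delta$-set in the topology of locally uniform convergence.
\end{theorem}

Part (b) is due to Damanik and Lenz \cite[Theorem~1.4]{DL22}. Here it is a by-product, as the spectral results below need only part (a).

We turn to Schr\"odinger operators. For $f \in C(\Omega,\R)$, $\omega \in \Omega$ and $E \in \R$, let
$$
[H_\omega u](j) = u(j+1) + u(j-1) + f(T^j\omega) u(j), \qquad
A^{E-f} = \begin{pmatrix} E - f & -1 \\ 1 & 0 \end{pmatrix}.
$$
We will use Johnson's theorem \cite{J86} in the following form (see also \cite{Z20}). If $T$ is minimal, then the spectrum $\Sigma = \Sigma_f$ of $H_\omega$ in $\ell^2(\Z)$ does not depend on $\omega$, and
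\begin{equation}\label{e.J}
\begin{aligned}
E \in \Sigma \; &\Longleftrightarrow \; A^{E-f} \text{ is not uniformly hyperbolic} \\
&\Longleftrightarrow \; H_\omega u = E u \text{ has a bounded real solution } u \neq 0 \text{ for some } \omega.
\end{aligned}
\end{equation}
Let $\mathcal{Z}$ be the set of $E$ with $L(A^{E-f}) = 0$, and let $\mathcal{NUH}$ be the set of $E$ for which $L(A^{E-f}) > 0$ but $A^{E-f}$ is not uniformly hyperbolic. By \eqref{e.J}, we have $\Sigma = \mathcal{Z} \sqcup \mathcal{NUH}$.

Now let $\Omega$ be a two-sided subshift over a finite alphabet, with $T$ the shift. Write $\Omega_N$ for its set of words of length $N$ and $[w]$ for the cylinder set of a word $w$. The \emph{Boshernitzan condition} (B) requires that $\Omega$ be minimal and that, for some invariant probability measure $\mu$ and some $c > 0$, there be infinitely many $N$ with
\begin{equation}\label{e.B}
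\mu([w]) \ge c/N \quad \text{for all } w \in \Omega_N.
\end{equation}
In this case $\mu$ is the only invariant probability measure \cite{B92}, and hence it is ergodic. Our purpose is to give a simpler proof of the main theorem of Damanik and Lenz \cite[Theorem~1.6]{DL22}.

\begin{theorem}\label{t.main}
Let $\Omega$ be a subshift satisfying {\rm (B)}.

{\rm (a)} The conditions $\mathcal{NUH} = \emptyset$ and $\Sigma = \mathcal{Z}$ define the same subset of $C(\Omega,\R)$, and this subset is a dense $G_\delta$-set.

{\rm (b)} If $\Omega$ is also aperiodic, then $\{ f \in C(\Omega,\R) : \Leb(\Sigma_f) = 0 \}$ is a dense $G_\delta$-set.
\end{theorem}

The only consequence of (B) that we need for part (b) is \emph{zero entropy}, that is, $\# \Omega_N = e^{o(N)}$. This leads to the following extension, which to our knowledge is new.

\begin{theorem}\label{t.entropy}
For every aperiodic minimal subshift $\Omega$ of zero entropy, the set $\{ f \in C(\Omega,\R) : \Leb(\Sigma_f) = 0 \}$ is a dense $G_\delta$-set.
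\end{theorem}

The difficulty in Theorem~\ref{t.main} lies in the denseness, which \cite{DL22} takes from the earlier paper \cite{DL06}. There, (B) is first recast with the help of the combinatorics of periodic words. A uniform subadditive ergodic theorem is then proved along a sequence of scales, using a bound of Furman \cite{F97}. The Avalanche Principle \cite{GS01, BJ02} extends the convergence to all scales, and Kotani's theorem \cite{K89} finally gives zero measure. Simpler proofs of the Avalanche Principle itself are given in \cite{O19, Z20}, and \cite{GLNS} obtains uniformity by another route under a different hypothesis on the subshift.

We replace the first two steps by a single counting argument, the Avalanche Principle by Cramer's rule, and Kotani's theorem by a union bound for a random perturbation. Apart from textbook analysis, we quote only the theorems of Kingman, Johnson and Boshernitzan stated above, all of which already enter the formulation of Theorem~\ref{t.main}.

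\begin{remark}
Several of the ideas have a history. The overall plan, approximation by locally constant functions combined with a $G_\delta$ argument, is that of \cite{DL22}. The upper semicontinuity of $\Leb(\Sigma_f)$ is \cite[Proposition~4.1]{DL22}, where it is credited to Fillman. Expansion in forward or backward time, as in \eqref{e.expansion}, is the quasi-hyperbolicity of Ma\~n\'e \cite{M77}. The counting in Section~\ref{s.count} adapts the intermediate value argument for word frequencies that goes back to Boshernitzan \cite{B92}. Lemmas~\ref{l.contraction} and \ref{l.random} are a version of the method of Kunz and Souillard \cite{KS80} (compare \cite{SVW98}), combined with Wegner's averaging \cite{W81}. Playing exponential decay against a small number of local configurations is familiar from \cite{A09, ADZ14}, and random perturbations of a given potential are used for related purposes in \cite{AD26, DG16}.
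\end{remark}

Section~\ref{s.criterion} contains the proof of Theorem~\ref{t.criterion}, and Section~\ref{s.count} applies it to locally constant cocycles. Section~\ref{s.usc} supplies the open sets for the Baire argument. Theorem~\ref{t.entropy} is proved in Section~\ref{s.random}, independently of Sections~\ref{s.criterion} and \ref{s.count}. We collect the pieces in Section~\ref{s.main}.

\section{A Finite-Scale Criterion for Uniformity}\label{s.criterion}

In this section $(\Omega,T)$ is arbitrary. The following lemma takes the place of the Avalanche Principle.

\begin{lemma}\label{l.doubling}
For every cocycle $A$ and every $n \ge 1$,
$$
\frac{m_{2n} - M_n - \log 2}{n} \le \liminf_{k \to \infty} \frac{m_k}{k} \le \limsup_{k \to \infty} \frac{M_k}{k} \le \frac{M_n}{n}.
$$
\end{lemma}

\begin{proof}
The last inequality holds because $(M_k)$ is subadditive. For the first, put $\lambda = \frac12 e^{m_{2n} - M_n}$. Since $m_k \ge 0$, we may assume $\lambda > 1$. We claim that
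\begin{equation}\label{e.expansion}
\max \{ \|A_n(\omega) v\|, \|A_{-n}(\omega) v\| \} \ge \lambda \|v\| \quad \text{for all } \omega \in \Omega, \; v \in \R^2.
\end{equation}
To see this, let $v, v^\perp$ be a positively oriented orthonormal basis. Denote its images under $A_n(\omega)$ by $p, q$ and its images under $A_{-n}(\omega)$ by $p', q'$. The matrix $A_{2n}(T^{-n}\omega)$ sends $p'$ to $p$ and $q'$ to $q$. As $\det(p',q') = 1$, Cramer's rule gives
$$
A_{2n}(T^{-n}\omega) \, x = \det(x,q') \, p + \det(p',x) \, q, \qquad x \in \R^2.
$$
Since $\|q\|, \|q'\| \le e^{M_n}$, we obtain $e^{m_{2n}} \le e^{M_n} (\|p\| + \|p'\|)$, and \eqref{e.expansion} follows.

Now fix $\omega$, choose a unit vector $v$ with $\|A_n(\omega) v\| \ge 1$, and let $\rho_k = \|A_{kn}(\omega) v\|$. Applied at $T^{kn}\omega$, \eqref{e.expansion} reads $\max\{\rho_{k+1}, \rho_{k-1}\} \ge \lambda \rho_k$. Thus $\rho_k \ge \rho_{k-1}$ forces $\rho_{k+1} \ge \lambda \rho_k$. As $\rho_1 \ge \rho_0 = 1$, induction gives $\rho_k \ge \lambda^{k-1}$. Hence $m_{kn} \ge (k-1) \log \lambda$, and since $|m_{j+1} - m_j| \le M_1$, we conclude that $\liminf m_k/k \ge \frac1n \log \lambda$.
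\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.criterion}]
(a) The outer terms in Lemma~\ref{l.doubling} differ by $\delta_n(A)$. So $\delta_n(A) \ge 0$, and $\inf_n \delta_n(A) = 0$ implies uniformity. Conversely, if $A$ is uniform, then $\delta_n(A) \to 0$.

(b) Each $\delta_n$ is continuous, so $O_k = \{ B : \inf_n \delta_n(B) < 1/k \}$ is an open set of cocycles. Exhaust $I$ by compact intervals $I_1 \subseteq I_2 \subseteq \cdots$. By compactness, the condition that $A(E,\cdot) \in O_k$ for all $E \in I_k$ is open in $A$. By (a), the set in question consists of the $A$ satisfying this condition for every $k$.
\end{proof}

\section{Locally Constant Cocycles Over Boshernitzan Subshifts}\label{s.count}

In this section we give a new proof of \cite[Theorem~1]{DL06}. The point is that $\log\|A_k\|$ moves in bounded steps along an orbit. One word with a deviation of order $N$ therefore produces on the order of $N$ such words, and by (B) these cannot be negligible.

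\begin{prop}\label{p.locconst}
Over a subshift satisfying {\rm (B)}, every locally constant cocycle $A$ is uniform.
\end{prop}

\begin{proof}
Suppose that $A(\omega)$ depends only on $\omega_{-r}, \ldots, \omega_r$, and write $L = L(A)$. Let $N \to \infty$ through the values for which \eqref{e.B} holds, and put $n = \lfloor N/2 \rfloor - r$. For $k \in \{n, 2n\}$, consider
$$
\psi(\omega) = \big| \log\|A_k(\omega)\| - kL \big|.
$$
This function depends on at most $N$ consecutive coordinates, so each of its values is taken on a set of measure at least $c/N$. Moreover, since $A_k(T\omega) = A(T^k\omega) A_k(\omega) A(\omega)^{-1}$, we have $|\psi \circ T - \psi| \le C := 2M_1 + 1$.

Fix $t > 0$. By Kingman's theorem, $\mu(\psi \ge tN) \to 0$. In particular, the open set $\{\psi < tN\}$ is non-empty for large $N$, and by minimality every forward orbit enters it. If $\psi(\omega) \ge 2tN$ for some $\omega$, then along the orbit of $\omega$ the function $\psi$ must take a value in each of the disjoint intervals $[tN + jC, tN + (j+1)C)$, $0 \le j < \lfloor tN/C \rfloor$. This gives
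$$
\mu(\psi \ge tN) \ge \lfloor tN/C \rfloor \cdot c/N,
$$
which is impossible for large $N$, as the right-hand side tends to $tc/C > 0$.

Since $t$ was arbitrary, $\max \psi = o(N)$. Thus $M_n = nL + o(n)$ and $m_{2n} = 2nL + o(n)$ along our sequence. So $\delta_n(A) \to 0$ along it, and Theorem~\ref{t.criterion}(a) applies.
\end{proof}

\section{Upper Semicontinuity of Two Spectral Quantities}\label{s.usc}

In this section $T$ is minimal and $\mu$ is ergodic. Replacing $f$ by $g$ changes $H_\omega$ by at most $\|f-g\|_\infty$ in norm, and so
\begin{equation}\label{e.perturb}
\mathrm{dist}(E, \Sigma_f) \le \|f - g\|_\infty \quad \text{for all } E \in \Sigma_g.
\end{equation}

\begin{lemma}\label{l.open}
For every $\delta > 0$, the following subsets of $C(\Omega,\R)$ are open:
$$
\mathcal{L}_\delta = \{ f : L(A^{E-f}) < \delta \text{ for all } E \in \Sigma_f \}, \qquad \mathcal{M}_\delta = \{ f : \Leb(\Sigma_f) < \delta \}.
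$$
\end{lemma}

\begin{proof}
Suppose $f_j \to f$ and $L(A^{E_j - f_j}) \ge \delta$ with $E_j \in \Sigma_{f_j}$. By \eqref{e.perturb}, a subsequence of $(E_j)$ converges to some $E \in \Sigma_f$. By \eqref{e.L}, $L$ is an infimum of continuous functions, so $L(A^{E-f}) \ge \delta$. Hence the complement of $\mathcal{L}_\delta$ is closed.

If $f \in \mathcal{M}_\delta$, then the compact set $\Sigma_f$ has an open neighborhood of measure less than $\delta$. By \eqref{e.perturb}, this neighborhood contains $\Sigma_g$ for all $g$ near $f$.
\end{proof}

\section{Denseness of Sampling Functions With Small Spectrum}\label{s.random}

In this section we prove Theorem~\ref{t.entropy}. Under a small random perturbation, a given stretch of the potential is exponentially unlikely to carry the peak of a bounded solution. We then arrange that only subexponentially many stretches occur.

Fix $\varepsilon > 0$ and define two operators on $L^2(\R)$ by
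$$
(K\varphi)(x) = \frac{1}{2\varepsilon} \int_{-\varepsilon}^{\varepsilon} \varphi(x+s) \, ds, \qquad (Q\varphi)(x) = |x|^{-1} \varphi(-1/x).
$$
The operator $K$ is the Fourier multiplier $\sin(\varepsilon k)/(\varepsilon k)$, so $\|K\| = 1$. A change of variables shows that $Q$ is unitary and that
\begin{equation}\label{e.swap}
\|\varphi\|^2 = \int_{-1}^1 \big( |\varphi|^2 + |Q\varphi|^2 \big) \, dx.
\end{equation}

\begin{lemma}\label{l.contraction}
We have $\theta := \|KQK\| < 1$.
\end{lemma}

\begin{proof}
Suppose $\|\chi_i\| \le 1$ and $\|K\chi_i\| \to 1$. For each $\eta > 0$, the part of $\chi_i$ with frequencies $|k| > \eta$ tends to zero in $L^2(\R)$, since the modulus of the multiplier stays away from $1$ there. The remaining part is bounded pointwise by $\sqrt{\eta/\pi}$. The same two statements hold for $K\chi_i$. Hence $\chi_i$ and $K\chi_i$ both tend to zero in $L^2([-1,1])$.

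If $\theta = 1$, take unit vectors $\varphi_i$ with $\|KQK\varphi_i\| \to 1$, so that also $\|K\varphi_i\| \to 1$. Applying the above to $\chi_i = \varphi_i$ and to $\chi_i = QK\varphi_i$, we find that $K\varphi_i$ and $QK\varphi_i$ tend to zero in $L^2([-1,1])$. By \eqref{e.swap}, $\|K\varphi_i\| \to 0$, a contradiction.
\end{proof}

\begin{lemma}\label{l.random}
Let $n \ge 1$, let $a_{-n}, \ldots, a_n \in \R$, and let $\xi_{-n}, \ldots, \xi_n$ be independent and uniformly distributed on $[-\varepsilon,\varepsilon]$. The probability that
\begin{equation}\label{e.eq}
u(j+1) + u(j-1) = (a_j + \xi_j) u(j), \qquad |j| \le n,
\end{equation}
has a solution with $u(0) = 1$ and $|u(\pm(n+1))| \le 2$ is at most $C \theta^{n/3}$, where $C$ depends only on $\varepsilon$.
\end{lemma}

\begin{proof}
Let $v$ solve \eqref{e.eq} for $1 \le j \le n$, with $v(n+1) = 0$ and $v(n) = 1$. We first show that $v(0)$ is usually large. The ratios $x_j = v(j-1)/v(j)$ satisfy
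$$
x_n = a_n + \xi_n, \qquad x_j = a_j + \xi_j - 1/x_{j+1}, \qquad v(0) = x_1 \cdots x_n.
$$
Given $\xi_{j+1}, \ldots, \xi_n$, the variable $x_j$ is uniformly distributed on an interval of length $2\varepsilon$. In particular, it is almost surely non-zero. With $(S_j\varphi)(x) = \varphi(x + a_j)$, we have for $\varphi \ge 0$ and $1 \le j < n$,
\begin{equation}\label{e.step}
\EE \big[ \varphi(x_j) \, |x_{j+1}|^{-1} \, \big| \, \xi_{j+1}, \ldots, \xi_n \big] = (Q S_j K \varphi)(x_{j+1}).
\end{equation}
Put $\eta = \theta^{n/3}$, $\varphi_1(x) = |x|^{-1} \mathbf{1}_{\{|x| > \eta\}}$ and $\varphi_{j+1} = Q S_j K \varphi_j$. Translations commute with $K$, so $\varphi_{j+2} = Q S_{j+1} (KQK) S_j \varphi_j$. Therefore $\|\varphi_n\| \le \theta^{n/2 - 1} \|\varphi_1\| = \theta^{n/2-1} \sqrt{2/\eta}$. Iterating \eqref{e.step} and using the Cauchy--Schwarz inequality, we get
$$
\EE \big[ |v(0)|^{-1} \mathbf{1}_{\{|x_1| > \eta\}} \big] = \EE \, \varphi_n(x_n) \le \frac{\|\varphi_n\|}{\sqrt{2\varepsilon}} \le \frac{\eta}{\theta \sqrt{\varepsilon}}.
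$$
The event $|x_1| \le \eta$ has probability at most $\eta/\varepsilon$. Hence
\begin{equation}\label{e.large}
\EE \min \{ 1, |v(0)|^{-1} \} \le \Big( \frac{1}{\theta\sqrt{\varepsilon}} + \frac{1}{\varepsilon} \Big) \theta^{n/3}.
\end{equation}
The same bound holds for the solution $\tilde v$ of \eqref{e.eq} for $-n \le j \le -1$ with $\tilde v(-n-1) = 0$ and $\tilde v(-n) = 1$. Neither $v$ nor $\tilde v$ depends on $\xi_0$.

Now let $u$ be as in the statement. Constancy of the Wronskian gives $u(1) v(0) - v(1) = u(n+1)$, and likewise $u(-1) \tilde v(0) - \tilde v(-1) = u(-n-1)$. Inserting this into \eqref{e.eq} at $j = 0$ yields
$$
\Big| \xi_0 + a_0 - \frac{v(1)}{v(0)} - \frac{\tilde v(-1)}{\tilde v(0)} \Big| \le \frac{2}{|v(0)|} + \frac{2}{|\tilde v(0)|}.
$$
Given all $\xi_j$ with $j \neq 0$, this has probability at most
$$
(1 + 2/\varepsilon) \big( \min\{1, |v(0)|^{-1}\} + \min\{1, |\tilde v(0)|^{-1}\} \big).
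$$
Take expectations and use \eqref{e.large}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.entropy}]
By Lemma~\ref{l.open} and Baire's theorem, it suffices to show that each $\mathcal{M}_\delta$ is dense. As locally constant functions are dense, fix $\varepsilon > 0$ and a function $f$ depending only on $\omega_{-r}, \ldots, \omega_r$. We look for a continuous $g$ with $\|g\|_\infty \le \varepsilon$ and $\Leb(\Sigma_{f-g}) < \delta$.

Let $N = 2n+1$ be large. By aperiodicity, there is a non-empty clopen set $D$ with $D \cap T^j D = \emptyset$ for $0 < j < N$. The time $\tau(\omega) = \min\{ j \ge 0 : T^{-j}\omega \in D \}$ is finite by minimality, and it is locally constant. Set $h = \tau$ where $\tau < N$, and elsewhere let $h$ be the integer in $[N, 2N)$ congruent to $\tau$ modulo $N$. The strings $(h(T^j\omega))_{|j| \le n}$ have two properties.

\smallskip

(i) \emph{The entries of each string are distinct.} Suppose $h(T^i\omega) = h(T^j\omega) = k$ with $0 < j - i < N$. If $k < N$, then $T^{i-k}\omega$ and $T^{j-k}\omega$ both lie in $D$, which is impossible. If $k \ge N$, then $\tau(T^j\omega) \ge N$, so $\tau(T^j\omega) - \tau(T^i\omega) = j - i$, which is not a multiple of $N$.

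\smallskip

(ii) \emph{There are at most $2N^2$ strings.} Indeed, a string is determined by its first entry and by the time of the next visit to $D$, if this falls within the string. There is at most one such visit.

\smallskip

Let $\xi_0, \ldots, \xi_{2N-1}$ be independent and uniformly distributed on $[-\varepsilon,\varepsilon]$, and put $g(\omega) = \xi_{h(\omega)}$. Fix $E \in \R$. If $E \in \Sigma_{f-g}$, then by \eqref{e.J} there are $\omega \in \Omega$ and a bounded solution $u \ne 0$ of
$$
u(j+1) + u(j-1) = \big( E - f(T^j\omega) + \xi_{h(T^j\omega)} \big) u(j), \qquad j \in \Z.
$$
After shifting $\omega$ and rescaling $u$, we may assume $u(0) = 1$ and $\sup |u| \le 2$. For $|j| \le n$, the equation involves $\omega$ only through $(f(T^j\omega), h(T^j\omega))_{|j| \le n}$. By (ii), this ranges over a non-random set with at most $2N^2 \, \#\Omega_{N+2r}$ elements. By (i), Lemma~\ref{l.random} applies to each of them. Thus $E \in \Sigma_{f-g}$ has probability at most $2N^2 \, \#\Omega_{N+2r} \, C\theta^{n/3}$.

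The set $\{ (\xi,E) : E \in \Sigma_{f-g} \}$ is closed by \eqref{e.perturb}, and $\Sigma_{f-g} \subseteq [-R,R]$ with $R = 2 + \|f\|_\infty + \varepsilon$. By Fubini's theorem,
$$
\EE \, \Leb(\Sigma_{f-g}) \le 4RC N^2 \, \#\Omega_{N+2r} \, \theta^{n/3}.
$$
Since the entropy is zero, the right-hand side is less than $\delta$ for large $n$. Some realization of $g$ is then as required.
\end{proof}

\section{Generic Spectral Properties Over Boshernitzan Subshifts}\label{s.main}

We now combine the preceding results.

\begin{proof}[Proof of Theorem~\ref{t.main}]
(a) Since $\Sigma = \mathcal{Z} \sqcup \mathcal{NUH}$, both conditions say that the Lyapunov exponent vanishes on $\Sigma_f$. They therefore define the set $\bigcap_{k \in \N} \mathcal{L}_{1/k}$, which is a $G_\delta$-set by Lemma~\ref{l.open}. If $f$ is locally constant, then every $A^{E-f}$ is uniform by Proposition~\ref{p.locconst}, and hence uniformly hyperbolic whenever its exponent is positive. So $\mathcal{NUH} = \emptyset$ for all such $f$, and these are dense.

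(b) By \eqref{e.B}, we have $\#\Omega_N \le N/c$ for infinitely many $N$. The sequence $\frac1N \log \#\Omega_N$ converges by subadditivity, so its limit is zero, and Theorem~\ref{t.entropy} applies.
\end{proof}

\begin{remark}
(a) A reader who is willing to quote Kotani's theorem, as \cite{DL06, DL22} do, can skip Section~\ref{s.random}. That theorem states that $\Leb(\mathcal{Z}) = 0$ for ergodic potentials which take finitely many values and are almost surely aperiodic \cite{K89}. Regard the letters as distinct real numbers. If $f$ is locally constant and $t > 0$ is small, then the value of $f_t(\omega) = f(\omega) + t\omega_0$ determines $\omega_0$, so $f_t$ generates aperiodic potentials when $\Omega$ is aperiodic. We have just seen that $\Sigma = \mathcal{Z}$ for $f_t$. Hence $\Leb(\Sigma_{f_t}) = 0$, and Lemma~\ref{l.open} gives Theorem~\ref{t.main}(b).
\\[1mm]
(b) The further conclusions of \cite{DL22} for subshifts satisfying (B) follow at once. Intersecting the two sets in Theorem~\ref{t.main} gives \cite[Corollary~1.7]{DL22}. By Theorem~\ref{t.criterion}(b) and Proposition~\ref{p.locconst}, the uniform cocycles form a dense $G_\delta$-set, which is \cite[Corollary~1.9]{DL22}, and so do the $f$ for which $A^{E-f}$ is uniform for all $E \in \R$.
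\end{remark}

\end{document}
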